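\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{An Asymptotically Tight Approximation for Submodular $k$-Set Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of choosing pairwise disjoint sets, each of size at most $k$, so as to maximize a non-negative submodular function of the chosen sets. For monotone objectives, the leading term of the best known approximation factor has been $k/2$ since the work of Ward in 2012. We give a deterministic algorithm with factor $\frac14(\sqrt k+\sqrt5)^2+\e$ for monotone objectives and $\frac k4+O(k^{2/3})$ for non-monotone ones. By a recent hardness result of Hajiaghayi and Mittal, the constant $\frac14$ is optimal in both cases unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

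The algorithm gives each set a weight whose square stands for its marginal value, and rounds a fractional solution using exchanges among these weighted sets. As in Thiery and Ward's analysis of squared-weight local search, we keep the slack of the rounding explicit. It forms a vector that either certifies the solution or tells us how to correct the fractional point. All of our guarantees extend to independent sets in $(k+1)$-claw free graphs.
\end{abstract}

\section{Introduction}

An instance of \emph{submodular $k$-set packing} consists of a collection $V$ of sets with at most $k$ elements each, and a submodular function $f\colon 2^V\to\mathbb R_{\ge0}$ given by a value oracle. We seek a subcollection of disjoint sets that maximizes $f$. Linear objectives give weighted $k$-set packing, and submodular ones also allow the chosen sets to be partly redundant. Joining every two intersecting sets by an edge produces a \emph{$(k+1)$-claw free} graph, that is, a graph in which no vertex has $k+1$ pairwise non-adjacent neighbors. Packings are the independent sets of this graph, and we work in that more general setting throughout.

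For linear objectives, Berman~\cite{Berman} obtained the factor $\frac{k+1}2+\e$ by a local search that is guided by the \emph{squares} of the weights. Thiery and Ward~\cite{TW} rewrote his analysis so that its slack is visible, one of the slack terms being a squared difference of weights, and improved the factor by exchanges that combine several claws. Neuwohner~\cite{Neu} brought the leading constant below $\frac12$, and Singer and Thiery~\cite{ST26} and Taziki and Zenklusen~\cite{TZ} lowered it further. Very recently, Hajiaghayi and Mittal~\cite{HM} showed that the threshold for linear objectives is $(\frac14+o(1))k$; see also~\cite{Almost}.

Less is known for submodular objectives. When $f$ is monotone, the greedy algorithm has factor $k+1$~\cite{FNW} and local search has factor $k+\e$~\cite{FNSW}. Ward~\cite{Ward} adapted the squared-weight search to obtain $\frac{k+3}2+\e$. Singer and Thiery~\cite{ST26} recently reached $\frac k2+o(k)$ for a much wider class of constraints, but to our knowledge no constant below $\frac12$ has been obtained, even for $k$-dimensional matching. When $f$ is not monotone, the best factor we know of is $0.819k+O(k^{2/3})$, due to Feldman and Ward~\cite{FW}. This leaves open whether submodularity changes the leading constant.

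\subsection*{Our Results}

We show that it does not.

\begin{theorem}[Summary]\label{thm:main}
Consider maximizing a non-negative submodular function $f$ over the independent sets of an $n$-vertex $(k+1)$-claw free graph. There are deterministic algorithms with the following guarantees.
\begin{enumerate}
\item If $f$ is monotone, factor $\frac14(\sqrt k+\sqrt5)^2+\e$, in polynomial time for fixed $k$ and $\e>0$.
\item For general $f$, factor $\frac k4+O(k^{2/3})$, in polynomial time for fixed $k$.
\item For general $f$, factor $(\frac14+\e)k+O(\e^{-2})$, in time polynomial in $n$ and $k$ with a degree that depends only on $\e>0$.
\end{enumerate}
\end{theorem}

Hajiaghayi and Mittal~\cite[Theorem~1.3]{HM} prove that, for every $\e>0$ and all sufficiently large $k$, approximating unweighted $k$-dimensional matching within $k/(4+\e)$ is NP-hard under randomized reductions. Cardinality is a monotone submodular function, so we obtain the following. This is the only place where we rely on a theorem of~\cite{HM}.

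\begin{corollary}
Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the best factor achievable in polynomial time for submodular $k$-set packing is $(\frac14+o(1))k$, for both monotone and non-monotone objectives.
\end{corollary}

Our monotone guarantee is better than Ward's for all $k\ge18$ (Table~\ref{tab}), and weaker for smaller $k$.

\begin{table}[h]
\centering
\begin{tabular}{lccccccc}\toprule
$k$ & 18 & 20 & 45 & 80 & 125 & 500 & 2000\\\midrule
Ward~\cite{Ward} & 10.5 & 11.5 & 24 & 41.5 & 64 & 251.5 & 1001.5\\
Theorem~\ref{thm:main} & 10.494 & 11.25 & 20 & 31.25 & 45 & 151.25 & 551.25\\\bottomrule
\end{tabular}
\caption{Approximation factors for monotone objectives, omitting $\e$.}\label{tab}
\end{table}

We take our outer framework from~\cite{HM}. Their algorithm holds a fractional solution $x$ and a quadratic potential, and repeatedly commits to a small independent set whose neighborhood is cheap to delete. It finds that set by examining larger and larger independent sets. If this fails, it obtains a linear inequality that is violated by $x$ and satisfied by every feasible solution, and it corrects $x$.

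Submodularity creates two difficulties for this approach. There are no fixed weights, and a set of vertices with large individual marginals may have a small joint marginal. Moreover, every commitment lowers the marginals of the remaining vertices. A neighborhood that appears poor in the middle of a run therefore need not give an inequality that the optimum satisfies.

We resolve the first difficulty with squared weights. Each vertex is offered with many possible weights $w$, where $w^2$ is a guess of its marginal value in the optimum. Conflicts are measured with the weights, and the gain of a set with $f$ itself. The comparison between the two comes from completing a square, as in~\cite{Berman,TW}. Following~\cite{TW}, we retain this square. In Lemma~\ref{lem:square} it helps to pay for the marginal value that earlier commitments have destroyed.

We resolve the second difficulty by never interrupting a run. Instead, each deleted vertex records its slack. The total damage that a solution $A$ does to the marginals of the optimum is at most $f(A)$ when $f$ is monotone. So although no single step need give a valid inequality, the slack of the \emph{whole} run gives one, with an error that affects only lower-order terms.

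\subsection*{Further related work}

Using incremental marginals as weights goes back at least to~\cite{Ward}, and Feldman and Ward~\cite{FW} use auxiliary weights that depend only on the optimum. Correcting a fractional point when rounding fails is the round-or-cut method~\cite{CFLP}. Our correction is a projected gradient step~\cite{Zink}, with the same distance argument as in~\cite{HM}. For non-monotone objectives we use the idea, due to Gupta et al.~\cite{GRST} and refined in~\cite{FHK}, of computing several disjoint solutions and optimizing inside each of them.

\section{Preliminaries}

Let $G$ be a $(k+1)$-claw free graph on a set $V$ of $n$ vertices, where $k\ge1$. We write $f(S\mid B)=f(S\cup B)-f(B)$ and $t^+=\max\{t,0\}$. For a vector $z$ and a set $S$, we write $z(S)$ for the sum of $z$ over $S$. Let $O$ be an optimal solution. If no vertex $a$ has $f(a\mid\emptyset)>0$, then the empty set is optimal. Otherwise we scale $f$ so that $\max_a f(a\mid\emptyset)=1$. All marginals of single vertices are then at most $1$, and $f(O)\ge1$.

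The algorithm has rational parameters $0<\e\le\frac14$ and $\ell\ge1$, and integer parameters $r,m\ge1$. We set
\[
q=\Big\lceil\frac kr\Big\rceil,\qquad \kappa=k+\e,\qquad c=\frac{\kappa+\ell}{\ell},\qquad
\alpha=(1+\e)\,\frac{(\kappa+\ell)(\ell+q+4)}{4\ell}.
\]
Note that $\alpha\ge1$. The main case to keep in mind is $r=k$, $m=1$ and $\ell\approx\sqrt{5k}$.

Let $\gamma=1/\lceil4n/\e\rceil$. An \emph{item} is a pair $e$ consisting of a vertex and a \emph{weight} $w_e\in\{\gamma,2\gamma,\dots,1\}$. Let $I$ be the set of items, and let $\delta=\e/(4c|I|)$, so that $\delta<\gamma$. We write $w^2(S)=\sum_{e\in S}w_e^2$. The neighborhood $N[e]$ consists of the items whose vertex is equal or adjacent to that of $e$, and $N[P]=\bigcup_{e\in P}N[e]$. A set of items is \emph{independent} if its vertices are distinct and pairwise non-adjacent. We evaluate $f$ on such a set by forgetting the weights. Claw-freeness gives
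\begin{equation}\label{eq:claw}
|Z\cap N[e]|\le k\qquad\text{for every independent $Z\subseteq I$ and every $e\in I$.}
\end{equation}

For the analysis, fix an order on $O$ and let $\mu_o=f(o\mid O_{<o})$, where $O_{<o}$ is the set of predecessors of $o$. By submodularity and optimality, $\mu_o\ge f(o\mid O\setminus\{o\})\ge0$. Give $o$ the weight $w_o=\gamma\lfloor\sqrt{\mu_o}/\gamma\rfloor$, and let $O^*$ be the independent set of items obtained from the vertices with $w_o>0$. We use the same name for an item of $O^*$ and its vertex. Since $\mu_o-2\gamma\le w_o^2\le\mu_o$,
\begin{equation}\label{eq:opt}
w^2(O^*)\ge f(O\mid\emptyset)-\e/2.
\end{equation}

The next lemma measures how far these weights can become outdated once a set $A$ has been chosen. Put $\Lambda(A)=f(O)-f(O\cup A)$, and note that $\Lambda(A)\le0$ if $f$ is monotone.

\begin{lemma}\label{lem:loss}
Let $A\subseteq V$, and let $d_o=\mu_o-f(o\mid A\cup O_{<o})$ for $o\in O$.
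\begin{enumerate}
\item We have $d_o\ge0$ for all $o$, $d_o=\mu_o$ for $o\in A$, and $\sum_{o\in O}d_o=f(A\mid\emptyset)+\Lambda(A)$.
\item If $B\subseteq A$ and $Q\subseteq O^*$ has no vertex in $A$, then $f(Q\mid B)\ge\sum_{o\in Q}(w_o^2-d_o)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $o\in A$ the subtracted marginal is zero. For $o\notin A$ it is at most $\mu_o$ by submodularity. The sum telescopes to $f(O\mid\emptyset)-f(O\mid A)=f(A\mid\emptyset)+\Lambda(A)$. For the second claim, add the vertices of $Q$ to $B$ in the order of $O$. By submodularity, $o$ contributes at least $f(o\mid A\cup O_{<o})=\mu_o-d_o\ge w_o^2-d_o$.
\end{proof}

\section{Rounding with Squared Weights}\label{sec:round}

Call $x\in[\delta,1]^I$ \emph{admissible} if $x(N[e])\le\kappa$ for every item $e$. We now describe a procedure that turns an admissible $x$ into an independent set. It maintains a set $H$ of live items and a number $h_e\in[0,w_e]$ for each of them. These determine
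\[
y_e=\frac{x_eh_e}{\ell},\qquad L_e=y(N[e]),\qquad \Phi=\sum_{e\in H}y_e\,(2w_e-h_e-L_e),
\]
where $y_e=0$ for $e\notin H$. We call $L_e$ the \emph{load} of $e$. After a change of variables, $\Phi$ is the potential of~\cite{HM} for the values $w_e^2$, except that a conflict between $e$ and $e'$ is charged $w_ew_{e'}$ in place of $(w_e^2+w_{e'}^2)/2$.

\begin{algo}[Rounding]\label{alg:round}
The input is an admissible $x$ and a set $H_0\subseteq I$. Start with $H=H_0$, $A=\emptyset$ and $h_e=\ell w_e/(\kappa+\ell)$. Repeat the following \emph{step} until $H$ is empty.
\begin{enumerate}
\item \emph{Balance.} While some $e\in H$ has $|h_e-(w_e-L_e)^+|>\delta$, move $h_e$ by $\delta/2$ towards $(w_e-L_e)^+$.
\item \emph{Select.} For $j\ge0$, let $\sigma_j$ be the maximum of $f(P\mid A)/y(N[P])$ over non-empty independent sets $P\subseteq H$ with $|P|\le r^j$.
\begin{itemize}
\item If $\sigma_0\le0$, set $P=\emptyset$, $R=H$ and $s=0$.
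\item Otherwise, take the least $j$ with $\sigma_{j+1}\le(1+\e)\sigma_j$ or $\sigma_j\ge r\sigma_0$. Let $P$ attain $\sigma_j$, and set $R=N[P]\cap H$ and $s=(1+\e)\sigma_j$.
\end{itemize}
\item \emph{Record.} For each $e\in R$, let $b_e=y(N[e]\setminus R)$ and define its \emph{slack}
\[
\Psi_e=(w_e-L_e)^+\,(w_e-b_e-s/4)^+.
\]
\item \emph{Commit.} Add the vertices of $P$ to $A$, and remove $R$ from $H$.
\end{enumerate}
Return $A$ and the vector $g$ with $g_e=w_e^2-c\Psi_e$ for $e\in H_0$ and $g_e=0$ otherwise.
\end{algo}

We first check that the procedure is well defined. Balancing keeps $h_e$ in $[0,w_e]$. Changing $h_e$ by $t$ changes $\Phi$ by
\[
\frac{x_e}{\ell}\Big(2t\,(w_e-h_e-L_e)-t^2\big(1+x_e/\ell\big)\Big).
\]
In a balancing move, $|t|=\delta/2$, and $w_e-h_e-L_e$ has the sign of $t$ and absolute value greater than $\delta$. Each move therefore raises $\Phi$ by at least $\delta^3/(2\ell)$. Since $-|I|^2\le\Phi\le|I|$, balancing terminates.

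After balancing, every live item has positive load. Indeed, $L_e=0$ would force $h_e=0$ and hence $w_e\le\delta<\gamma$. The ratios in the selection are thus defined. They are non-decreasing in $j$, and the selected index satisfies $j\le\lceil\log_{1+\e}r\rceil$.

The set $A$ is independent, because the neighborhood of each committed set is removed. In both cases of the selection, $f(P\mid A)\ge0$ and
\begin{equation}\label{eq:step}
s\,y(R)=(1+\e)\,f(P\mid A).
\end{equation}
Finally, $0\le\Psi_e\le w_e^2\le1$, and so $|g_e|\le c$. The goal of this section is the following bound.

\begin{lemma}\label{lem:main}
The output of Algorithm~\ref{alg:round} satisfies
\[
w^2(O^*\cap H_0)\le\alpha\,f(A\mid\emptyset)+c\,\Lambda(A)+g\cdot(\one_{O^*}-x)+\e/2.
\]
\end{lemma}

Thus either $A$ is a good solution, or $g$ points from $x$ towards the optimum. We prove the lemma by evaluating the slack twice, first on $x$ and then on $O^*$.

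\subsection{Bounding the slack for the fractional solution}

The potential starts large and ends at zero. We show that its decrease is covered by about a quarter of the value gained, together with the recorded slack.

\begin{lemma}\label{lem:x}
We have $g\cdot x\le\frac14(1+\e)(\kappa+\ell)\,f(A\mid\emptyset)+\e/2$.
\end{lemma}
\begin{proof}
Let $W=\sum_{e\in H_0}x_ew_e^2$. Initially $y_e=x_ew_e/(\kappa+\ell)$. Using $w_ew_{e'}\le(w_e^2+w_{e'}^2)/2$, the symmetry of neighborhoods and admissibility, we get
\[
\sum_{e\in H_0}y_eL_e\le\frac1{(\kappa+\ell)^2}\sum_{e\in H_0}x_ew_e^2\,x(N[e])\le\frac{\kappa W}{(\kappa+\ell)^2}.
\]
Also $\sum_e y_eh_e=\ell W/(\kappa+\ell)^2$ and $\sum_e 2y_ew_e=2W/(\kappa+\ell)$. The initial potential is therefore at least $W/(\kappa+\ell)$.

Balancing does not decrease $\Phi$. Removing $R$ deletes the terms of its items and lowers the loads of the others. By symmetry, the second effect raises $\Phi$ by $\sum_{e\in R}y_eb_e$. The net decrease is
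\[
\sum_{e\in R}y_e(2w_e-h_e-L_e-b_e)\le\sum_{e\in R}y_e(w_e-b_e+\delta),
\]
since $h_e+L_e\ge w_e-\delta$ after balancing. Balancing also gives $h_e\le(w_e-L_e)^++\delta$. As $h_e\le w_e\le1$, it follows that
\[
y_e(w_e-b_e+\delta)\le\frac s4\,y_e+\frac{x_eh_e}{\ell}\big((w_e-b_e-s/4)^++\delta\big)\le\frac s4\,y_e+\frac{x_e}{\ell}(\Psi_e+2\delta).
\]
Each item of $H_0$ is removed exactly once, and the final potential is zero. Summing over all steps and applying~\eqref{eq:step} yields
\[
\frac{W}{\kappa+\ell}\le\frac{1+\e}4\,f(A\mid\emptyset)+\frac1\ell\sum_{e\in H_0}x_e(\Psi_e+2\delta).
\]
Multiply by $\kappa+\ell$ and use $2c\delta|I|=\e/2$.
\end{proof}

\subsection{Bounding the slack for the optimal solution}

From now on $A$ is the final output, and the numbers $d_o$ are those of Lemma~\ref{lem:loss} for this set. The optimal items removed in a step are talons of claws centered in $P$, or share a vertex with $P$. Exchanging $P$ for these items cannot improve the ratio by much, and this limits their total squared weight.

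\begin{lemma}\label{lem:exchange}
Fix a step, and let $Z\subseteq O^*\cap R$ have no vertex in $A$. With $s$, $y$, $L$ and $b$ taken from this step, we have $w_o^2-d_o\le sL_o$ for every $o\in Z$, and
\[
\sum_{o\in Z}(w_o^2-d_o-sb_o)\le q\,s\,y(R).
\]
\end{lemma}
\begin{proof}
Let $B\subseteq A$ be the solution at the start of the step. Lemma~\ref{lem:loss} gives
\begin{equation}\label{eq:single}
w_o^2-d_o\le f(o\mid B)\le\sigma_0L_o\qquad(o\in Z).
\end{equation}
If $\sigma_0\le0$, then $s=0$ and both claims follow. Otherwise $\sigma_0\le s$, which gives the first claim. For the second, let $j$ be the selected index.

Suppose that $\sigma_{j+1}\le(1+\e)\sigma_j=s$. By~\eqref{eq:claw}, $|Z|\le k|P|\le q\,r^{j+1}$. We can therefore split $Z$ into at most $q$ non-empty groups of size at most $r^{j+1}$. Each group $Q$ is an independent set of live items, so
\[
\sum_{o\in Q}(w_o^2-d_o)\le f(Q\mid B)\le s\,y(N[Q])\le s\Big(y(R)+\sum_{o\in Q}b_o\Big).
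\]
Summing over the groups proves the claim.

Otherwise $\sigma_j\ge r\sigma_0$, and so $\sigma_0\le s/r$. Since $L_o=b_o+y(N[o]\cap R)$, inequality~\eqref{eq:single} gives $w_o^2-d_o-sb_o\le\frac sr\,y(N[o]\cap R)$. By~\eqref{eq:claw}, each item of $R$ lies in $N[o]$ for at most $k$ items $o\in Z$. The sum is thus at most $\frac kr\,s\,y(R)\le q\,s\,y(R)$.
\end{proof}

We next convert this bound on squared weights into a bound on the slack. The relevant square is $\omega=(w-s/2)^2$. Its non-negativity is what permits the constant $\frac14$, and we use its actual size to keep the coefficient of $d$ equal to $1$.

\begin{lemma}\label{lem:square}
Let $w,s,L,b,d\ge0$ satisfy $w^2-d\le sL$. Then
\[
(w-L)^+(w-b-s/4)^+\le\tfrac14\,(w^2-d-sb)^++d.
\]
\end{lemma}
\begin{proof}
Put $p=w-L$, $t=w-b-s/4$, $X=w^2-d-sb$ and $\omega=(w-s/2)^2$. We may assume that $p,t>0$. Expanding $\omega$, and using the hypothesis for the second relation, gives
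\begin{equation}\label{eq:two}
st=X+d-\omega,\qquad s\,(p-s/4)\le d-\omega.
\end{equation}
If $p\le s/4$, then $pt\le st/4\le(X+d)/4$, as required.

Suppose that $p>s/4$. We claim that $(p-s/4)(t-3s/4)\le\omega$. This is clear if $t\le3s/4$. Otherwise both factors are positive, and their product is at most
\[
(w-s/4)(w-s)=\omega-ws/4\le\omega.
\]
Combining the claim with~\eqref{eq:two}, we obtain
\begin{align*}
pt&=\tfrac14\,st+\tfrac34\,s\,(p-s/4)+(p-s/4)(t-3s/4)\\
&\le\tfrac14(X+d-\omega)+\tfrac34(d-\omega)+\omega=\tfrac14X+d.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:O}
We have $\Psi(O^*\cap H_0)\le\big(1+\frac14(1+\e)q\big)f(A\mid\emptyset)+\Lambda(A)$.
\end{lemma}
\begin{proof}
Consider $o\in O^*\cap H_0$ and the step that removes it. If the vertex of $o$ lies in $A$, then $\Psi_o\le w_o^2\le\mu_o=d_o$. Otherwise, the first claim of Lemma~\ref{lem:exchange} lets us apply Lemma~\ref{lem:square}, and so
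\[
\Psi_o\le\tfrac14(w_o^2-d_o-sb_o)^++d_o.
\]
In each step, apply the second claim of Lemma~\ref{lem:exchange} to those items of the latter kind for which $w_o^2-d_o-sb_o>0$. The positive parts in that step sum to at most $q\,s\,y(R)$. By~\eqref{eq:step}, their total over all steps is at most $(1+\e)q\,f(A\mid\emptyset)$. By Lemma~\ref{lem:loss}, the terms $d_o$ sum to at most $f(A\mid\emptyset)+\Lambda(A)$.
\end{proof}

\subsection{Combining the bounds}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
The definition of $g$ gives
\[
w^2(O^*\cap H_0)=g\cdot(\one_{O^*}-x)+g\cdot x+c\,\Psi(O^*\cap H_0).
\]
Bound the last two terms by Lemmas~\ref{lem:x} and~\ref{lem:O}. The resulting coefficient of $f(A\mid\emptyset)\ge0$ is
\[
\frac{(1+\e)(\kappa+\ell)}4+\frac{\kappa+\ell}{\ell}\Big(1+\frac{(1+\e)q}4\Big)\le\alpha.\qedhere
\]
\end{proof}

\section{Finding a Good Fractional Solution}

It remains to find an $x$ for which the term $g\cdot(\one_{O^*}-x)$ in Lemma~\ref{lem:main} is small. We cannot evaluate this term, but whenever it is large, moving along $g$ brings $x$ closer to the optimum. This can happen only a polynomial number of times.

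To cover non-monotone objectives as well, the algorithm rounds each $x$ a total of $m$ times. It also uses the deterministic double greedy algorithm of Buchbinder et al.~\cite{BFNS}. Given a non-negative submodular $f$ and a set $A$, that algorithm makes $O(|A|)$ queries and returns a subset of $A$ with value at least $\frac13\max_{S\subseteq A}f(S)$.

\begin{algo}[Main algorithm]\label{alg:main}
Let $\eta=\e/(2c^2|I|)$, and start with $x_e=\delta$ for all $e$. Perform $\lfloor4c^2|I|^2/\e^2\rfloor+1$ \emph{rounds} of the following form.
\begin{enumerate}
\item If $x(N[e])>\kappa$ for some item $e$, set $\bar g=-\one_{N[e]}$.
\item Otherwise, for $i=1,\dots,m$, run Algorithm~\ref{alg:round} on $x$ and the set $H_0^i$ of items whose vertex is outside $A^1\cup\dots\cup A^{i-1}$. Let $(A^i,g^i)$ be its output. Save $A^i$ and the subset of $A^i$ found by double greedy. Set $\bar g=\frac1m\sum_ig^i$.
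\item Obtain $\tilde g$ by rounding each entry of $\bar g$ towards zero to a multiple of $\delta$. Replace $x$ by $x+\eta\tilde g$, and clip each entry to $[\delta,1]$.
\end{enumerate}
Return the saved set of largest value.
\end{algo}

\begin{lemma}\label{lem:learn}
In some round, $x$ is admissible and $\bar g\cdot(\one_{O^*}-x)<\e$.
\end{lemma}
\begin{proof}
If $x$ is not admissible, then~\eqref{eq:claw} gives $\bar g\cdot(\one_{O^*}-x)>\kappa-k=\e$. So if the lemma fails, then $\bar g\cdot(\one_{O^*}-x)\ge\e$ in every round.

Let $x^*$ equal $1$ on $O^*$ and $\delta$ elsewhere. The entries of $\bar g$ and $\tilde g$ have absolute value at most $c$, and they differ by at most $\delta$. Hence
\[
\tilde g\cdot(x^*-x)\ge\e-c\delta|I|-\delta|I|\ge\e/2.
\]
It follows that
\[
\|x+\eta\tilde g-x^*\|^2\le\|x-x^*\|^2-\eta\e+\eta^2c^2|I|=\|x-x^*\|^2-\eta\e/2.
\]
Clipping does not increase the distance, since $x^*\in[\delta,1]^I$. The squared distance starts at no more than $|I|$, so there can be at most $2|I|/(\eta\e)=4c^2|I|^2/\e^2$ rounds. This is a contradiction.
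\end{proof}

\begin{theorem}\label{thm:mono}
If $f$ is monotone and $m=1$, then the output $S$ of Algorithm~\ref{alg:main} satisfies $(1-2\e)f(O)\le\alpha f(S)$.
\end{theorem}
\begin{proof}
Consider the round given by Lemma~\ref{lem:learn}. Here $H_0^1=I$ and $\Lambda(A^1)\le0$. Lemma~\ref{lem:main} and~\eqref{eq:opt} give $f(O\mid\emptyset)\le\alpha f(A^1\mid\emptyset)+2\e$. The claim follows from $f(A^1)\le f(S)$, $\alpha\ge1$, $f(\emptyset)\ge0$ and $f(O)\ge1$.
\end{proof}

\section{Removing Monotonicity}

Monotonicity was used only to discard $\Lambda(A)$. Without it, one solution may destroy the entire value of the optimum. However, $m$ disjoint solutions destroy at most a $1/m$ fraction of it on average.

\begin{theorem}\label{thm:general}
For every non-negative submodular $f$, the output $S$ of Algorithm~\ref{alg:main} satisfies
\[
\Big(1-2\e-\frac cm\Big)f(O)\le\Big(\alpha+\frac{3m}2\Big)f(S).
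\]
\end{theorem}
\begin{proof}
Consider again the round given by Lemma~\ref{lem:learn}. The sets $A^1,\dots,A^m$ are disjoint, so submodularity and non-negativity give
\[
\sum_{i=1}^m\Lambda(A^i)=-\sum_{i=1}^mf(A^i\mid O)\le-f(A^1\cup\dots\cup A^m\mid O)\le f(O).
\]
Next, submodularity and the guarantee of double greedy give
\[
\sum_{o\in O\cap A^i}\mu_o\le f(O\cap A^i\mid\emptyset)\le3f(S)
\]
for each $i$. Thus $w^2(O^*\cap H_0^i)\ge w^2(O^*)-3(i-1)f(S)$.

Now average Lemma~\ref{lem:main} over the $m$ runs and apply~\eqref{eq:opt}. We obtain
\[
f(O\mid\emptyset)-\frac{3(m-1)}2f(S)\le\alpha f(S\mid\emptyset)+\frac cm\,f(O)+2\e.
\]
The claim follows as before from $\alpha\ge1$, $f(\emptyset)\ge0$ and $f(O)\ge1$.
\end{proof}

\section{Our final guarantees}

We now choose the parameters. Appendix~\ref{app} shows that the running time is polynomial in $n$, $k$, $\ell$ and $m$, with a degree depending only on $r$ and $\e$. It is convenient to write
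\begin{equation}\label{eq:alpha}
\alpha=\frac{1+\e}4\Big(\kappa+(q+4)+\ell+\frac{\kappa(q+4)}\ell\Big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the first part, take $r=k$ and $m=1$, so that $q=1$. Choose a rational $\ell$ between $\sqrt{5k}$ and $(1+\e)\sqrt{5k}$. As $\e\to0$, the factor $\alpha/(1-2\e)$ of Theorem~\ref{thm:mono} tends to
\[
\tfrac14\big(k+5+2\sqrt{5k}\big)=\tfrac14\big(\sqrt k+\sqrt5\big)^2.
\]
It suffices to take $\e$ small enough in terms of $k$ and the desired accuracy.

For the second part, let $t=\lceil k^{1/3}\rceil$. Take $r=k$, $\e=1/(4t)$, $\ell=t^2$ and $m=\lceil4ct\rceil$. Then $c\le3t$ and $m\le12t^2$, and~\eqref{eq:alpha} gives $\alpha=k/4+O(t^2)$. Since $2\e+c/m\le3/(4t)$, Theorem~\ref{thm:general} gives the factor $k/4+O(t^2)$.

For the third part, take $r=\lceil\e^{-2}\rceil$, $\ell=\lceil\e k\rceil$ and $m=\lceil c/\e\rceil$. Then $q+4\le\e^2k+5$, $\kappa/\ell\le2/\e$ and $m\le4/\e^2$. By~\eqref{eq:alpha}, $\alpha\le(1+O(\e))k/4+O(1/\e)$. Theorem~\ref{thm:general} gives the factor
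\[
\frac{\alpha+3m/2}{1-3\e}\le(1+O(\e))\frac k4+O(\e^{-2}).
\]
Here $r$ does not depend on $k$. Rescaling $\e$ by a constant completes the proof.
\end{proof}

The monotone guarantee also applies when elements may be used several times. In particular, this covers the intersection of $k$ partition matroids with arbitrary capacities.

\begin{corollary}
Suppose that each element $p$ may lie in up to $u_p$ chosen sets, where $u_p$ is a positive integer, and that $f$ is monotone. For fixed $k$ and $\e>0$, there is a polynomial-time algorithm with factor $\frac14(\sqrt{k+1}+\sqrt5)^2+\e$.
\end{corollary}
\begin{proof}
We may assume that $u_p\le n$. Make $u_p$ copies of each element $p$. Create a vertex for each set and each way of choosing one copy of each of its elements. Join two vertices if they come from the same set or share a copy. This graph has at most $n^{k+1}$ vertices and is $(k+2)$-claw free. Its independent sets project onto exactly the feasible collections. The composition of a monotone submodular function with this projection is monotone and submodular, so Theorem~\ref{thm:main} applies.
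\end{proof}

\section{Conclusion and Future directions}

We have shown that submodular $k$-set packing has the same asymptotic threshold, $k/4$, as its unweighted special case. The analysis uses only the claw bound~\eqref{eq:claw}, the bound of Lemma~\ref{lem:loss} on lost marginal value, and the square in Lemma~\ref{lem:square}.

Three questions remain. First, we do not improve on Ward's factor for monotone objectives when $k\le17$. Second, our polynomials have very large degree, and it would be interesting to obtain a running time of the form $F(k)\,n^{O(1)}$, as~\cite{HM} do for linear objectives. Third, our proof needs feasibility to be determined by pairwise conflicts. For the intersection of $k$ arbitrary matroids the threshold is $(\frac14+o(1))k$ for linear objectives~\cite{HM}, while the best factor for monotone submodular objectives remains $\frac k2+o(k)$~\cite{ST26}.

\begin{thebibliography}{99}\small
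\bibitem{Almost} Almost tight bound for weighted $k$-set packing. arXiv:2612.06893, 2026.
\bibitem{Berman} P.~Berman. A $d/2$ approximation for maximum weight independent set in $d$-claw free graphs. \emph{SWAT}, 2000.
\bibitem{BFNS} N.~Buchbinder, M.~Feldman, J.~Naor and R.~Schwartz. A tight linear time $(1/2)$-approximation for unconstrained submodular maximization. \emph{SIAM J. Comput.}, 44(5), 2015.
\bibitem{CFLP} R.~Carr, L.~Fleischer, V.~Leung and C.~Phillips. Strengthening integrality gaps for capacitated network design and covering problems. \emph{SODA}, 2000.
\bibitem{FHK} M.~Feldman, C.~Harshaw and A.~Karbasi. How do you want your greedy: simultaneous or repeated? \emph{J. Mach. Learn. Res.}, 24, 2023.
\bibitem{FNSW} M.~Feldman, J.~Naor, R.~Schwartz and J.~Ward. Improved approximations for $k$-exchange systems. \emph{ESA}, 2011.
\bibitem{FW} M.~Feldman and J.~Ward. Submodular maximization over a matroid $k$-intersection: multiplicative improvement over greedy. arXiv:2602.08473, 2026.
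\bibitem{FNW} M.~Fisher, G.~Nemhauser and L.~Wolsey. An analysis of approximations for maximizing submodular set functions II. \emph{Math. Programming Study}, 8, 1978.
\bibitem{GRST} A.~Gupta, A.~Roth, G.~Schoenebeck and K.~Talwar. Constrained non-monotone submodular maximization: offline and secretary algorithms. \emph{WINE}, 2010.
\bibitem{HM} M.~Hajiaghayi and D.~Mittal. Settling the approximability of $k$-set packing, $k$-dimensional matching, and $k$-matroid intersection. arXiv:2612.07662, 2026.
\bibitem{Neu} M.~Neuwohner. Passing the limits of pure local search for weighted $k$-set packing. \emph{SODA}, 2023.
\bibitem{ST26} N.~Singer and T.~Thiery. Submodular maximization over many matroids via ordered local search. arXiv:2607.00843, 2026.
\bibitem{TZ} M.~Taziki and R.~Zenklusen. Improved approximation for weighted $k$-set packing via a simple two-phase approach. arXiv:2611.20724, 2026.
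\bibitem{TW} T.~Thiery and J.~Ward. An improved approximation for maximum weighted $k$-set packing. \emph{SODA}, 2023.
\bibitem{Ward} J.~Ward. A $(k+3)/2$-approximation algorithm for monotone submodular $k$-set packing and general $k$-exchange systems. \emph{STACS}, 2012.
\bibitem{Zink} M.~Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. \emph{ICML}, 2003.
\end{thebibliography}

\appendix
\section{Bounding the running time}\label{app}

We have $|I|=O(n^2/\e)$ and $c\le k+2$. Hence $1/\delta$, $1/\eta$ and the number of rounds are polynomial in $n$, $k$ and $1/\e$. Each round makes at most $m$ calls to Algorithm~\ref{alg:round} and to double greedy.

Each call to Algorithm~\ref{alg:round} has at most $n+1$ steps, since every step either adds a vertex to $A$ or empties $H$. As shown in Section~\ref{sec:round}, one balancing phase makes $O(\ell|I|^2/\delta^3)$ moves. The ratio of a set of items depends only on its vertices. One selection can therefore be carried out by enumerating the vertex sets of size at most $r^{J+1}$, where $J=\lceil\log_{1+\e}r\rceil$. This takes $n^{O(r^{J+1})}$ evaluations.

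It remains to bound the sizes of the numbers. We assume, as usual, that oracle values are rationals of polynomial encoding length. Because $\tilde g$ is rounded, every entry of $x$ is an integer combination of $1$, $\delta$ and $\eta\delta$. Every $h_e$ differs from its initial value by an integer multiple of $\delta/2$. All other quantities are sums of polynomially many terms, each obtained from these numbers and oracle values by a constant number of arithmetic operations and comparisons, or fixed rational expressions in such sums. They therefore have polynomial encoding length as well.

\end{document}
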